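\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{note}{Note}

\newcommand{\NP}{\ensuremath{\mathcal{NP}}}
\newcommand{\BPP}{\ensuremath{\mathcal{BPP}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}[1]{\lvert {#1} \rvert}
\newcommand{\ind}[1]{\mathbf{1}[{#1}]}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\rank}{rank}

\title[Approximating Maximum Morse Matchings]{Approximating Maximum Morse Matchings:\\ The Threshold Is One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
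  We give a polynomial time algorithm which finds, in any simplicial
  complex, a Morse matching of more than half the maximum size. The
  best ratio known before was of order $1/d$ in dimension~$d$.
  Assuming the Unique Games Conjecture, we then show that no constant
  larger than $1/2$ can be achieved. We also determine, in each
  dimension, the worst ratio between the Morse matching number and the
  matching number of the Hasse diagram.
\end{abstract}

\maketitle

\section{Introduction}

Forman's discrete Morse theory~\cite{For98} replaces a simplicial
complex by a homotopy equivalent CW-complex with fewer cells. The
replacement is specified by a \emph{Morse matching}, an acyclic matching
in the Hasse diagram; see Chari~\cite{Cha00}. Each matched pair saves
two cells, and the unmatched faces, called \emph{critical}, remain.
Large Morse matchings are therefore used to shrink a complex before its
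homology or its topological type is computed.

Joswig and Pfetsch~\cite{JP06} proved that finding a largest Morse
matching is \NP-hard, and they attacked the problem by integer
programming. They left open how well it can be approximated. For the
number of critical faces the answer is negative: Bauer and
Rathod~\cite{BR19} excluded a factor of $n^{1-\eps}$ for complexes with
$n$ faces and dimension at least three; see~\cite{BR21} for dimension
two. Exact algorithms for bounded treewidth are due to Burton et
al.~\cite{BLPS16} and to Philip and V{\aa}gset~\cite{PV26}.

For the size of the matching, the known bounds are far apart. Rathod,
Bin Masood, and Natarajan~\cite{RBN17} obtained the ratio
$(d+1)/(d^2+d+1)$ in dimension~$d$, and $2/d$ for manifolds. Both tend
to zero as $d$ grows. Bauer and Rathod~\cite{BR19} showed that ratios
above $1-1/4914$ are \NP-hard, and that ratios above $1-1/702$ are hard
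under Khot's Unique Games Conjecture~\cite{Kho02}. To our knowledge it
has been open whether any constant ratio is possible in all dimensions.

We show that the best such constant is $1/2$. Our algorithm is
deterministic and has ratio $(d+1)/(2d+1)$, even when compared with a
maximum matching of the Hasse diagram that ignores acyclicity
(Theorem~\ref{thm:algorithm}). For this comparison the constant is best
possible in every dimension. Conversely, under the Unique Games
Conjecture it is hard to distinguish complexes with a nearly perfect
Morse matching from complexes in which nearly half of the faces must be
critical (Theorem~\ref{thm:hardness}). Thus no ratio $1/2+\eps$ is
possible unless $\NP\subseteq\BPP$. A proof of the conjecture has
recently been announced~\cite{OAI26}; we keep it as an explicit
hypothesis.

The algorithm rounds a fractional matching by exponential clocks.
Anegg, Angelidakis, and Zenklusen~\cite{AAZ21} do this for ordinary
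matchings, with one clock for each edge. We use one clock for each
\emph{vertex of the complex} and a fractional matching that comes from
weights on the faces. Together these two choices make the outcome
acyclic. Shared clocks occur in a different setting in Buchbinder, Naor,
and Schwartz~\cite{BNS13}. For constant weights, our rule is close to
the lexicographic apparent pairs of Bauer~\cite{Bau21}.

The hardness proof starts from a theorem of Guruswami et
al.~\cite{GHMRC11} on ordering problems. We build a complex with two
kinds of incidences. Those of the first kind form a matrix with square
zero, so they cannot match more than half of the faces. Those of the
second kind give a nearly perfect Morse matching if the ordering problem
is nearly satisfiable, and are almost useless otherwise.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:algorithm}
contains the algorithm. Section~\ref{sec:layers} shows that its analysis
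is sharp and determines the integrality gap of the relaxation
in~\cite{JP06}. The last two sections give the reduction.

\section{Morse Matchings and Flow Digraphs}
\label{sec:prelim}

Let $\Delta$ be a finite abstract simplicial complex of dimension
$d\ge1$ with $n$ nonempty faces. As input it is given by the list of its
faces. A \emph{facet} of a set~$\sigma$ is a subset with one element
less. The \emph{Hasse diagram}~$H$ has an arc $(\sigma,r)$ whenever the
nonempty face $r$ is a facet of the face~$\sigma$. A matching $M$ in~$H$
is a \emph{Morse matching} if reversing its arcs creates no directed
cycle.

The \emph{flow digraph} of a matching $M$ has the arcs of $M$ as its
nodes. It has an arc from $(\sigma,r)$ to $(\sigma',r')$ if $r'$ is a
facet of $\sigma$ other than~$r$. A directed cycle in the modified Hasse
diagram goes up as often as it goes down, and never goes up twice in a
row. So it alternates, and \emph{$M$ is a Morse matching if and only if
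its flow digraph is acyclic}. In the language of Golumbic, Hirst, and
Lewenstein~\cite{GHL01}, $M$ is uniquely restricted within each level
of~$H$. Subsets of Morse matchings are Morse matchings.

Let $\mu(\Delta)$ be the maximum size of a Morse matching and
$\nu(\Delta)\geq\mu(\Delta)$ the maximum size of any matching in~$H$. A
Morse matching $M$ has $\crit(M)=n-2\card{M}$ critical faces, and we put
$\crit(\Delta)=n-2\mu(\Delta)$. We write $[N]=\{1,\dots,N\}$, and
$\ind{\cdot}$ is the indicator of a condition.

The following standard fact underlies the Morse inequalities.

\begin{lemma}\label{lem:rank}
  Let $\partial$ be a matrix over $\F_2$ whose nonzero entries
  correspond to some of the arcs of~$H$. A Morse matching contains at
  most $\rank\partial$ of these arcs.
\end{lemma}

\begin{proof}
  List these arcs of the matching in a topological order of the flow
  digraph. Their rows and columns form a triangular submatrix with ones
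  on the diagonal.
\end{proof}

\section{An Approximation Algorithm}
\label{sec:algorithm}

Compute a maximum matching $M_0$ in~$H$ and let $\nu=\card{M_0}$. Let
$T$ be the set of upper ends and $R$ the set of lower ends of its arcs;
these sets are disjoint. Let $G$ be the bipartite graph of \emph{all}
arcs of $H$ from $T$ to~$R$. For $\sigma\in T$, the set $N(\sigma)$ of
its neighbors in~$G$ has between $1$ and $d+1$ elements.

Given positive weights $w_r$ for $r\in R$, put
\[
  W_\sigma=\sum_{r\in N(\sigma)}w_r,\qquad
  x_{(\sigma,r)}=\frac{w_r}{W_\sigma},\qquad
  y_r=\sum_{\sigma\,:\,r\in N(\sigma)}x_{(\sigma,r)}.
\]
The values of $x$ sum to one at each $\sigma\in T$. We first make $x$
almost a fractional matching. This is a form of matrix scaling; compare
Linial, Samorodnitsky, and Wigderson~\cite{LSW00}.

\begin{lemma}\label{lem:scaling}
  Let $1/\beta$ be a positive integer. Rational weights with
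  $y_r\le1+2\beta$ for all $r\in R$ can be found in time polynomial in
  $n$ and $1/\beta$.
\end{lemma}

\begin{proof}
  Start with all weights equal to one. While some $r$ has
  $y_r>1+2\beta$, divide $w_r$ by $1+\beta$. Consider
  $f(w)=\sum_{\sigma\in T}\ln W_\sigma-\sum_{r\in R}\ln w_r$. It is
  nonnegative, because $M_0$ is a perfect matching of~$G$, and initially
  it is at most $\nu\ln(d+1)$. A step multiplies $W_\sigma$ by
  $1-x_{(\sigma,r)}\beta/(1+\beta)$ for each neighbor $\sigma$ of~$r$.
  Hence it changes $f$ by at most
  \[
    -\frac{y_r\beta}{1+\beta}+\ln(1+\beta)
    \le-\frac{\beta^2}{1+\beta}\le-\frac{\beta^2}{2}.
  \]
  So there are at most $2\nu\ln(d+1)/\beta^2$ steps, and the weights
  have polynomial coding length.
\end{proof}

Fix such weights, and assign a number $t_v>0$ to each vertex $v$
of~$\Delta$. The \emph{direction} of an arc $e=(\sigma,r)$ is the vertex
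$v\in\sigma\setminus r$, and its \emph{time} is $t_v/x_e$. Let $M(t)$
consist of those arcs of $G$ whose time is strictly smaller than the
times of all adjacent arcs of~$G$.

\begin{lemma}\label{lem:acyclic}
  For every $t$, the set $M(t)$ is a Morse matching.
\end{lemma}

\begin{proof}
  Clearly $M(t)$ is a matching. For $r\in R$ let
  $\Phi(r)=w_r\prod_{u\in r}t_u$. The time of $(\sigma,r)$ equals
  \[
    \frac{W_\sigma\prod_{u\in\sigma}t_u}{\Phi(r)},
  \]
  and the numerator depends only on~$\sigma$. Suppose that the flow
  digraph has an arc from $(\sigma,r)$ to $(\sigma',r')$. Then
  $(\sigma,r')$ is an arc of $G$ adjacent to $(\sigma,r)$, so it has a
  larger time. Thus $\Phi(r')<\Phi(r)$, and there is no directed cycle.
\end{proof}

\begin{lemma}\label{lem:clocks}
  Let $\alpha=(2d+1)/(d+1)$. If the $t_v$ are independent exponential
  random variables with mean one, then
  $\E\,\card{M(t)}\ge\nu/(\alpha+2\beta)$.
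\end{lemma}

\begin{proof}
  Let $e=(\sigma,r)$ be an arc of~$G$. The other arcs at $\sigma$ have
  distinct directions in~$r$. The other arcs at $r$ have distinct
  directions outside~$\sigma$. Hence $e$ and its adjacent arcs have
  pairwise distinct directions. Their times are therefore independent
  exponential variables, with rates given by~$x$, and
  \[
    \Pr[e\in M(t)]=\frac{x_e}{x_e+(1-x_e)+(y_r-x_e)}
    \ge\frac{x_e}{2+2\beta-x_e}=:g(x_e).
  \]
  The function $g$ is convex on $[0,1]$ and $g(0)=0$. At each
  $\sigma\in T$ there are at most $d+1$ values $x_e$, and they sum to
  one. By Jensen's inequality the arcs at $\sigma$ contribute at least
  $(d+1)\,g(1/(d+1))=1/(\alpha+2\beta)$.
\end{proof}

\begin{theorem}\label{thm:algorithm}
  There is a deterministic polynomial time algorithm which, given a
  simplicial complex $\Delta$ of any dimension $d\ge1$, computes a Morse
  matching $M$ with
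  \[
    \card{M}\;\ge\;\frac{d+1}{2d+1}\,\nu(\Delta)\;>\;\frac12\,\mu(\Delta).
  \]
  In particular, $\crit(M)\le\frac12\bigl(n+\crit(\Delta)\bigr)$.
\end{theorem}

\begin{proof}
  Take $\beta=1/(4(2d+1)\nu)$. Then the expectation in
  Lemma~\ref{lem:clocks} is at least
  $\nu/\alpha-2\beta\nu=\nu/\alpha-1/(2(2d+1))$.

  Let $Q=8(2d+1)(d+1)n^2$. Replace the exponential distribution by the
  uniform distribution on $Q$ positive rationals that approximate its
  quantiles, so that the two distribution functions differ by at most
  $2/Q$. When all other variables are fixed, the event $e\in M(t)$
  restricts $t_v$ to a half-line, or does not depend on it. Replacing
  the variables one at a time therefore changes $\Pr[e\in M(t)]$ by at
  most $2n/Q$. There are at most $(d+1)n$ arcs, so now
  \[
    \E\,\card{M(t)}>\frac{\nu}{\alpha}-\frac1{2d+1}.
  \]
  Given the values of some of the $t_v$, the conditional probability of
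  $e\in M(t)$ can be computed exactly: sum over the at most $Q$ values
  for the direction of~$e$, and use that the adjacent arcs have distinct
  directions. Fixing the $t_v$ one after another by conditional
  expectations, we find $t$ with $\card{M(t)}>\nu/\alpha-1/(2d+1)$.
  Since $\nu/\alpha$ is an integer multiple of $1/(2d+1)$, this gives
  $\card{M(t)}\ge\nu/\alpha$. Lemma~\ref{lem:acyclic} completes the
  proof.
\end{proof}

\begin{note}
  We did not use that $\Delta$ is closed under taking subsets. For any
  family of sets, each of which has at most $k$ facets in the family,
  the same proof gives the ratio $k/(2k-1)$. This covers subcomplexes of
  the cubical grid, with $k=2d$: encode a cube by the endpoints of its
  factors, using a separate copy of $\Z$ for each coordinate.
\end{note}

\section{Layers and the Integrality Gap}
\label{sec:layers}

Our lower bounds are built from parts of a single level of a Hasse
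diagram. We first show how to make all other faces negligible.

A \emph{layer} is a pair $(R,T)$ of nonempty families, where $R$
consists of $d$-element sets and $T$ of $(d+1)$-element sets. Its
\emph{graph} joins each $\sigma\in T$ to those of its facets that lie
in~$R$. Let $\mu(R,T)$ be the maximum size of a matching in this graph
with an acyclic flow digraph. Lemma~\ref{lem:rank} holds for such
matchings, with the same proof.

A facet of a member of $T$ is \emph{stray} if it does not lie in~$R$. A
coloring $\chi$ of the ground set is \emph{separating} if it is injective
on each member of $R\cup T$, and no stray facet has the same set of
colors as a member of~$R$.

\begin{lemma}\label{lem:replicate}
  Fix $d\ge2$, $\eps>0$, and a number of colors. From a layer with a
  separating coloring one can construct, in polynomial time, an integer
  $s\ge1$ and a connected $d$-dimensional complex~$\Delta$ with the
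  following property. Its Hasse diagram contains the disjoint union of
  $s$ copies of the graph of $(R,T)$ as an induced subgraph, and there
  are at most $\eps s(\card R+\card T)$ further faces. Consequently,
  \[
    s\,\mu(R,T)\le\mu(\Delta)\le s\,\mu(R,T)+\eps s(\card R+\card T).
  \]
\end{lemma}

\begin{proof}
  Let $\Gamma$ be the complex generated by $R\cup T$. Let $\mathcal Q$
  consist of $\varnothing$ and of the color sets of the stray facets.
  Fix a large prime $q\ge2^{d+2}/\eps$. For each $Q\in\mathcal Q$ choose
  vectors $y^Q_a\in\F_q^d$, one for each color~$a$, such that a set of
  $d$ colors gives dependent vectors if and only if it equals~$Q$. For
  $Q=\varnothing$ take Vandermonde vectors. Otherwise assign $d-1$ unit
  vectors and their sum to the colors in~$Q$, and choose each further
  vector outside the hyperplanes spanned by earlier ones.

  Let $\Xi=(\F_q^d)^{\mathcal Q}$ and $s=\card\Xi$; this is bounded by a
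  constant. For $\xi\in\Xi$ form a copy of $\Gamma$ by sending each
  vertex $v$ to
  \[
    \Bigl(v,\ \bigl(\langle\xi_Q,y^Q_{\chi(v)}\rangle\bigr)_{Q\in\mathcal Q}\Bigr),
  \]
  and let $\Delta$ be the union of these copies.

  If $F\in R\cup T$, then the vectors $y^Q_a$ with $a\in\chi(F)$ span
  $\F_q^d$ for every~$Q$. So the $s$ copies of $F$ are distinct. If a
  copy of $r\in R$ lies in a copy of $\sigma\in T$, it follows that
  $r\subset\sigma$ and that both copies belong to the same~$\xi$. This
  gives the induced subgraph.

  Every other face $F$ of $\Gamma$ is a stray facet or has fewer than
  $d$ vertices. Its vectors then fail to span for some~$Q$, so $F$ has
  at most $s/q$ distinct copies. There are at most
  $2^{d+1}(\card R+\card T)$ such faces, and they include the vertices.
  Adding edges to make $\Delta$ connected thus at most doubles the
  number of further faces. Finally, each further face lies on at most
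  one arc of a matching.
\end{proof}

\begin{proposition}\label{prop:sharp}
  For each $d\ge1$, the infimum of $\mu(\Delta)/\nu(\Delta)$ over all
  $d$-dimensional complexes is $(d+1)/(2d+1)$.
\end{proposition}

\begin{proof}
  One inequality is Theorem~\ref{thm:algorithm}. For $d=1$ take the
  boundary of a triangle. For $d\ge2$ let $R$ and $T$ consist of all
  subsets of $[2d+1]$ of size $d$ and $d+1$, respectively. The graph of
  this layer is $(d+1)$-regular, so it has a perfect matching, of size
  $\binom{2d+1}{d}$. Its adjacency matrix is a boundary matrix of the
  simplex and has rank
  $\binom{2d}{d}=\frac{d+1}{2d+1}\binom{2d+1}{d}$. Apply
  Lemmas~\ref{lem:rank} and~\ref{lem:replicate}, with all colors
  distinct, and let $\eps\to0$.
\end{proof}

The integer program of Joswig and Pfetsch has a variable $x_e\geq0$ for
each arc of~$H$. Its constraints are the matching inequalities and the
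inequalities $\sum_{e\in C}x_e\le\card C/2-1$ for the cycles $C$ within
one level of~$H$.

\begin{corollary}
  For $d\ge2$, the linear program given by the matching and cycle
  inequalities has integrality gap exactly $(2d+1)/(d+1)$ on
  $d$-dimensional complexes.
\end{corollary}

\begin{proof}
  Its value is at most $\nu(\Delta)$, since $H$ is bipartite. In the
  examples above put $x_e=1/(d+1)$ on the copies of the layer and
  $x_e=0$ elsewhere. This is feasible, because $d+1\ge3$ and cycles
  within a level have at least six arcs. Its value is
  $s\binom{2d+1}{d}$.
\end{proof}

\section{From Ordering Problems to Set Systems}
\label{sec:blocks}

In general digraphs it is hard, under the Unique Games Conjecture, to
distinguish nearly acyclic instances from instances with no large
acyclic set of nodes; see Svensson~\cite{Sve13}. We need such a
statement for digraphs whose arcs come from facets of sets.

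Consider the ground set $[K]\times[N]$. A vector $z\in[N]^K$ is
identified with the \emph{full set} $\{(a,z_a):a\in[K]\}$. Omitting
$(a,z_a)$ gives the facet $z_{-a}$, a \emph{short set} with
\emph{gap}~$a$. Let $L$ be the family of all short sets, so that
$\card L=KN^{K-1}$. Given a modulus~$k$, the \emph{class} of $z$ is
$\sum_a z_a\in\Z_k$.

An \emph{extension} is an injective map $u$ from $L$ to the full sets
with $l\subset u(l)$ for all~$l$. Its digraph has node set $L$ and arcs
from $l$ to the other $K-1$ facets of $u(l)$. A subset of $L$ is
\emph{acyclic} if it induces no directed cycle. This section proves the
following.

\begin{proposition}\label{prop:block}
  Assume the Unique Games Conjecture. For all $\delta>0$ and $k\ge1$
  there is a $K\geq3$ such that, for every $\gamma>0$, some randomized
  polynomial time algorithm does the following. Given a 3-CNF formula,
  with probability at least $1-\gamma$ it outputs $N$ and extensions
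  $u_\kappa$, $\kappa\in\Z_k$, such that all values of $u_\kappa$ have
  class~$\kappa$ and:
  \begin{enumerate}
  \item[(a)] If the formula is satisfiable, there is a function
    $\tau\colon L\to\Z$ such that, for each $\kappa$, all but at most
    $\gamma\card L$ sets $l\in L$ satisfy $\tau(l)<\tau(l')$ for all
    other facets $l'$ of $u_\kappa(l)$.
  \item[(b)] If it is not satisfiable, then for each $\kappa$ all
    acyclic sets of $u_\kappa$ have fewer than $\delta\card L$ elements.
  \end{enumerate}
\end{proposition}

It will be important that $K$ does not depend on~$\gamma$.

\subsection{The Ordering Problem}

An instance consists of a set $V$ of variables and a list of $\rho$
\emph{constraints} $(v;w_1,\dots,w_D)$, each with $D+1$ distinct
entries. A linear order on $V$ \emph{satisfies} such a constraint if $v$
precedes all of $w_1,\dots,w_D$. The \emph{value} of the instance is the
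largest fraction of constraints satisfied by one order. We use the
following case of the main theorem of Guruswami, H{\aa}stad, Manokaran,
Raghavendra, and Charikar.

\begin{theorem}[\cite{GHMRC11}]\label{thm:ghmrc}
  Assume the Unique Games Conjecture. For all $D\ge1$ and $\gamma_0>0$
  it is \NP-hard to distinguish instances of value at least $1-\gamma_0$
  from instances of value at most $1/(D+1)+\gamma_0$.
\end{theorem}

Let $\pi(v)$ be the fraction of constraints with first entry~$v$. We may
repeat all constraints many times and then add one constraint for each
variable; this changes the value arbitrarily little. So we can assume
that $\rho$ is large and that $\pi(v)\ge1/\rho$ for all~$v$.

For $a\in[K]$ define a distribution $P_a$ on $V^K$ as follows. Pick a
uniformly random constraint $(v;w_1,\dots,w_D)$, put $\lambda_a=v$, and
let the entries $\lambda_b$, $b\ne a$, be independent and uniform in
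$\{w_1,\dots,w_D\}$.

\begin{lemma}\label{lem:compare}
  Let $0<\eta<1$ and $K\ge8\eta^{-2}\bigl(1+2D\ln(2/\eta)\bigr)$.
  Suppose that functions $G_{ab}\colon V\to\Z$, for distinct
  $a,b\in[K]$, satisfy
  \begin{equation}\label{eq:compare}
    \frac1K\sum_{a}\Pr_{\lambda\sim P_a}
    \bigl[G_{ab}(\lambda_a)<G_{ba}(\lambda_b)\text{ for all }b\ne a\bigr]
    \ge\eta.
  \end{equation}
  Then the instance has value at least $\eta^2/8$.
\end{lemma}

\begin{proof}
  Fix a constraint $(v;w_1,\dots,w_D)$. Let $A$ be the set of those $a$
  for which the event in~\eqref{eq:compare} has conditional probability
  at least $\eta/2$, given this constraint. Say that $b$
  \emph{blocks}~$a$ if $G_{ab}(v)\ge G_{ba}(w_i)$ for some~$i$. The
  conditional probability is a product over $b\neq a$, and each $b$ that
  blocks $a$ contributes a factor of at most $1-1/D$. So each $a\in A$
  is blocked by at most $D\ln(2/\eta)$ indices. The number of ordered
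  pairs $a\ne b$ in which neither blocks the other is therefore at least
  \[
    \card A^2-K\bigl(1+2D\ln(2/\eta)\bigr)\ge\card A^2-\eta^2K^2/8.
  \]
  By~\eqref{eq:compare}, the average of $\card A$ over all constraints
  is at least $\eta K/2$. So the average number of such pairs is at
  least $\eta^2K^2/8$, and one pair $(a,b)$ occurs for at least an
  $\eta^2/8$ fraction of the constraints. For each of these constraints
  and all~$i$,
  \[
    G_{ab}(v)<G_{ba}(w_i)\qquad\text{and}\qquad G_{ba}(v)<G_{ab}(w_i).
  \]
  Sorting $V$ by $G_{ab}+G_{ba}$ satisfies all of them.
\end{proof}

\subsection{Random Labels}

Give each $l\in L$ an independent random label $\varphi(l)\in V$ with
distribution~$\pi$. For a full set $z$ let
$\varphi(z)=(\varphi(z_{-a}))_{a\in[K]}$, and define
\[
  \omega_a(\lambda)=\frac{P_a(\lambda)}{\prod_b\pi(\lambda_b)}\le\rho^K .
\]
Expectations over $z$ and $l$ are uniform.

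The next lemma separates the label of a short set from its elements. It
is a variant of the dense model theorem of Green and Tao~\cite{GT08}. We
follow the minimax proof of Gowers~\cite{Gow10} and of Reingold et
al.~\cite{RTTV08}, and give the details because $N$ has to stay
polynomial.

\begin{lemma}\label{lem:model}
  Fix $K\geq3$. Let $C$ be a finite set, let $0<\xi<1$, and let $N$ be
  at least a suitable polynomial in $\rho$, $\card C$, and $1/\xi$. With
  probability at least $1-1/\rho$, the labeling has the following
  property. For every $f\colon L\to C$ there are probability
  distributions $g_{l,v}$ on~$C$, for $l\in L$ and $v\in V$, such that
  for all $\lambda\in V^K$ and $(c_1,\dots,c_K)\in C^K$
  \[
    \biggl|\,\E_z\prod_a
    \frac{\ind{\varphi(z_{-a})=\lambda_a,\ f(z_{-a})=c_a}}{\pi(\lambda_a)}
    -\E_z\prod_a g_{z_{-a},\lambda_a}(c_a)\biggr|\le K\rho^{K-1}\xi .
  \]
\end{lemma}

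\begin{proof}
  Fix $a$ and~$v$. Let $l$ range over the $N^{K-1}$ short sets with
  gap~$a$, and put $\theta(l)=\ind{\varphi(l)=v}/\pi(v)\in[0,\rho]$. A
  \emph{test} is a product $S(l)=\prod_{b\ne a}S_b(l)$ of
  $\{0,1\}$-valued functions, where $S_b$ does not depend on
  coordinate~$b$. There are at most $2^{KN^{K-2}}$ tests. We will find
  distributions $g_{l,v}$ with
  \begin{equation}\label{eq:model}
    \bigl|\E_l\bigl(\theta(l)\ind{f(l)=c}-g_{l,v}(c)\bigr)S(l)\bigr|\le\xi
    \qquad\text{for all $c\in C$ and all tests $S$.}
  \end{equation}
  This suffices. Indeed, replace the $K$ factors in the lemma one at a
  time. When factor $a$ is replaced and $z_a$ is fixed, each other
  factor $b$ takes values in $[0,\rho]$ and does not depend on~$z_b$. So
  their product is $\rho^{K-1}$ times a convex combination of tests.

  Let $m=\lceil4\rho^2/\xi^2\rceil$, and consider all functions
  \begin{equation}\label{eq:psi}
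    \psi(l)=\max_{c\in C}\ \frac1m\sum_{i\,:\,c_i=c}\epsilon_iS_i(l)
  \end{equation}
  given by $m$ triples $(c_i,\epsilon_i,S_i)$, each consisting of an
  element of~$C$, a sign, and a test. They satisfy $\card\psi\le1$, and
  there are at most $(2\card C\,2^{KN^{K-2}})^m$ of them. By Hoeffding's
  inequality, the bound
  \begin{equation}\label{eq:pseudo}
    \E_l(\theta(l)-1)\psi(l)\le\xi/2
  \end{equation}
  fails for a given $\psi$ with probability at most
  $\exp(-N^{K-1}\xi^2/(2\rho^2))$. For $N$ polynomially large, it
  therefore holds for all $a$, $v$, and $\psi$ with probability at least
  $1-1/\rho$. We assume this from now on.

  Suppose that for some $f$ no choice of the $g_{l,v}$
  satisfies~\eqref{eq:model}. By the minimax theorem there is a random
  triple $(c',\epsilon,S)$ such that the functions
  $\Psi_c(l)=\E\bigl[\epsilon S(l)\ind{c'=c}\bigr]$ satisfy
  \[
    \E_l\Bigl(\theta(l)\Psi_{f(l)}(l)-\sum_c g_{l,v}(c)\Psi_c(l)\Bigr)>\xi
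  \]
  for every choice of the $g_{l,v}$. Concentrating $g_{l,v}$ on a $c$
  that maximizes $\Psi_c(l)$, and using $\theta\geq0$, we get
  $\E_l(\theta(l)-1)\max_c\Psi_c(l)>\xi$.

  Now form $\psi$ from $m$ independent copies of the triple. For fixed
  $l$, the averages in~\eqref{eq:psi} have means $\Psi_c(l)$, and their
  variances sum to at most $1/m$. So the expectation of
  $\card{\psi(l)-\max_c\Psi_c(l)}$ is at most $m^{-1/2}$. Since
  $\card{\theta-1}\le\rho$, some outcome has
  $\E_l(\theta(l)-1)\psi(l)>\xi-\rho m^{-1/2}\ge\xi/2$. This
  contradicts~\eqref{eq:pseudo}.
\end{proof}

\begin{lemma}\label{lem:dense}
  Let $\eta$ and $K$ be as in Lemma~\ref{lem:compare}, and suppose that
  the instance has value less than $\eta^2/8$. Let
  $t=\lceil2K\rho^K/\eta\rceil$, and let $N$ be a multiple of $t$ that
  exceeds a suitable polynomial in~$\rho$. With probability at least
  $1-1/\rho$, every linear order on $L$ satisfies
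  \begin{equation}\label{eq:dense}
    \frac1K\sum_a\E_z\,\omega_a(\varphi(z))\,
    \ind{z_{-a}\text{ is the first facet of }z}\le2\eta .
  \end{equation}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:model} with $C=[t]^{K-1}$ and
  $\xi=\eta/(2K\rho^{K-1}\card C^K)$. Consider any order on~$L$. For
  $a\ne b$, fix all coordinates except $a$ and~$b$. Exactly $2N$ short
  sets contain the fixed elements, $N$ with gap $a$ and $N$ with
  gap~$b$. Cut them, along the order, into $t$ consecutive groups of
  size $2N/t$. Let $f_{ab}(z_{-a})$ and $f_{ba}(z_{-b})$ be the numbers
  of the groups containing $z_{-a}$ and $z_{-b}$. For $l$ with gap~$a$
  put $f(l)=(f_{ab}(l))_{b\ne a}\in C$.

  Each group contains at most $(N/t)^2$ pairs with different gaps. Hence
  $f_{ab}(z_{-a})=f_{ba}(z_{-b})$ for at most a $1/t$ fraction of
  all~$z$. Such ties contribute at most $K\rho^K/t\le\eta/2$
  to~\eqref{eq:dense}. Without ties, $z_{-a}$ is first only if
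  $f_{ab}(z_{-a})<f_{ba}(z_{-b})$ for all $b\ne a$. This is a condition
  on the $K$ values $c_b=f(z_{-b})$; let $C_a\subseteq C^K$ be the set
  of tuples that satisfy it. We have
  \[
    \omega_a(\varphi(z))=\sum_\lambda P_a(\lambda)
    \prod_b\frac{\ind{\varphi(z_{-b})=\lambda_b}}{\pi(\lambda_b)}.
  \]
  By Lemma~\ref{lem:model}, the left side of~\eqref{eq:dense} is thus at
  most
  \[
    \frac\eta2+\frac\eta2+\E_z\biggl[\frac1K\sum_a\sum_\lambda P_a(\lambda)
    \sum_{(c_b)\in C_a}\prod_b g_{z_{-b},\lambda_b}(c_b)\biggr].
  \]
  Fix $z$. Independently for all $b$ and~$v$, draw a vector
  $(G_{bb'}(v))_{b'\ne b}\in C$ from $g_{z_{-b},v}$. The term in
  brackets is the expectation of the left side of~\eqref{eq:compare} for
  these random functions. By Lemma~\ref{lem:compare} it is less
  than~$\eta$.
\end{proof}

\subsection{Sampling an Extension}

In~\eqref{eq:dense} each short set lies in many full sets, and we have
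to keep only one of them. A union bound over all orders is too weak to
control the result. Instead we use the equivalence of triggering and
threshold processes due to Kempe, Kleinberg, and Tardos~\cite{KKT15}.

\begin{lemma}\label{lem:sample}
  Let each element $l$ of a finite set $L$ independently choose a random
  set $O(l)\subseteq L\setminus\{l\}$ of out-neighbors. Suppose that
  every linear order on $L$ satisfies
  \[
    \sum_{l\in L}\Pr[\,l\text{ precedes all of }O(l)\,]\le\zeta\card L,
    \qquad\text{where }\zeta=\delta^2/15 .
  \]
  Then an acyclic set with at least $\delta\card L$ elements exists with
  probability at most $2^{-\delta\card L}$.
\end{lemma}

\begin{proof}
  Fix a set $S$ of size $s=\lceil\delta\card L\rceil$. Put
  $A_0=L\setminus S$ and
  \[
    A_{i+1}=A_i\cup\{l\in S:O(l)\subseteq A_i\}.
  \]
  The set $S$ is acyclic if and only if this process reaches~$L$. Let
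  $F_l(A)=\Pr[O(l)\subseteq A]$. Define a second process by replacing
  the condition $O(l)\subseteq A_i$ with $U_l\le F_l(A_i)$, where the
  $U_l$ are independent and uniform in $[0,1]$. Both processes follow a
  given chain $A_0\subsetneq A_1\subsetneq\dots\subsetneq A_j=L$ with
  the same probability, namely
  \[
    \prod_{i=0}^{j-1}\ \prod_{l\in A_{i+1}\setminus A_i}
    \bigl(F_l(A_i)-F_l(A_{i-1})\bigr),
  \]
  where $F_l(A_{-1})$ is read as zero.

  Suppose that the second process reaches~$L$. Order $L$ so that
  elements added later come first. An element
  $l\in A_{i+1}\setminus A_i$ then precedes all of~$A_i$, and
  $U_l\le F_l(A_i)$. The hypothesis, applied to this order, gives
  $\sum_{l\in S}U_l\le\zeta\card L$. This event does not mention an
  order, and its probability is at most
  $(\zeta\card L)^s/s!\le(\mathrm e\zeta/\delta)^s$. There are at most
  $(\mathrm e/\delta)^s$ sets~$S$, and
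  $\mathrm e^2\zeta/\delta^2<1/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:block}]
  We may assume $\delta<1$. Let $\eta=\delta^2/(120k)$, and choose $D$
  with $2/(D+1)<\eta^2/8$. Choose $K$ as in Lemma~\ref{lem:compare}, and
  so large that $K-1$ independent uniform samples from $[D]$ contain
  every value at least twice with probability at least~$1/2$.

  Given $\gamma$, apply Theorem~\ref{thm:ghmrc} with
  $\gamma_0=\min\{1/(D+1),\gamma^2/(8k^2)\}$. Let $N$ be a sufficiently
  large multiple of $tk$ that is polynomial in~$\rho$, and draw the
  labels.

  Call $\lambda\in V^K$ \emph{$a$-regular} if $\lambda_a$ is the only
  value that occurs exactly once in~$\lambda$. Under $P_a$ this has
  probability at least $1/2$, whichever constraint is picked. Let
  $\kappa\in\Z_k$, and let $l\in L$ have gap~$a$. Give a full set
  $z\supset l$ of class $\kappa$ the weight $\omega_a(\varphi(z))$ if
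  $\varphi(z)$ is $a$-regular, and weight zero otherwise. Conditioned on
  $\varphi(l)=v$, these $N/k$ weights are independent and at most
  $\rho^K$, and each has mean
  \[
    \Pr_{\lambda\sim P_a}[\lambda_a=v\text{ and }\lambda\text{ is $a$-regular}]
    \,\big/\,\pi(v)\ \ge\ \tfrac12 .
  \]
  By Hoeffding's inequality, with probability at least $1-1/\rho$ their
  sum is at least $N/(4k)$ for all $l$ and~$\kappa$. Otherwise the
  algorithm gives up.

  Choose each $u_\kappa(l)$ independently, with probability proportional
  to these weights. The map $u_\kappa$ is injective, since $l$ is the
  only facet of $u_\kappa(l)$ whose label is not repeated. Moreover,
  \begin{equation}\label{eq:choice}
    \Pr[u_\kappa(z_{-a})=z\mid\varphi]\le\frac{4k}N\,\omega_a(\varphi(z)).
  \end{equation}

  Suppose that the formula is satisfiable. Fix an order on $V$ that
  satisfies at least a $1-\gamma_0$ fraction of the constraints, and let
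  $\tau(l)$ be the position of $\varphi(l)$ in it. The labels of the
  facets of a full set are independent with distribution~$\pi$. So
  by~\eqref{eq:choice}, the expected number of exceptional sets $l$
  in~(a), for one~$\kappa$, is at most
  \[
    \frac{4k}N\,N^K\sum_a\Pr_{\lambda\sim P_a}
    [\lambda_a\text{ does not precede all other entries}]
    \le4k\gamma_0\card L .
  \]
  By Markov's inequality, (a) fails for some $\kappa$ with probability
  at most $4k^2\gamma_0/\gamma\le\gamma/2$.

  Suppose that the formula is not satisfiable. Then the instance has
  value less than $\eta^2/8$, so~\eqref{eq:dense} holds with probability
  at least $1-1/\rho$. Let $O(l)$ consist of the other facets of
  $u_\kappa(l)$. By~\eqref{eq:dense} and~\eqref{eq:choice}, the sum in
  Lemma~\ref{lem:sample} is at most
  $8k\eta\card L=\delta^2\card L/15$. So (b) fails with probability at
  most $k\,2^{-\delta\card L}$. For large $\rho$, the total failure
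  probability is at most $\gamma$ in both cases.
\end{proof}

\section{Hardness of Approximation}
\label{sec:hardness}

Proposition~\ref{prop:block} controls the arcs $(u_\kappa(l),l)$, but a
Morse matching can also use the other facets of $u_\kappa(l)$. We now
combine several such set systems so that the other facets form a
boundary operator.

\subsection{The Construction}

Fix $0<\eps<1/10$ and let $h=\lceil1/\eps\rceil$. Put $k_0=k_1=1$. For
$j=1,\dots,h$ in turn, let $K_j$ be the constant of
Proposition~\ref{prop:block} for $k=k_j$ and
$\delta=\delta_j:=\eps^2/k_j$, and put $k_{j+1}=k_jK_j$. Then set
\[
  \bar k=k_0+\dots+k_h,\qquad
  m=\Bigl\lceil\frac{\bar k}{\eps(h+1)}\Bigr\rceil
  \le\frac{2\bar k}{\eps(h+1)},\qquad
  \gamma=\frac{\eps}{mh}.
\]
All these numbers depend only on~$\eps$.

Given a 3-CNF formula, run the algorithm of Proposition~\ref{prop:block}
for each~$j$, with this~$\gamma$. We obtain families $L_j$ of short sets
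and extensions $u_{j,\kappa}$ on $h$ disjoint ground sets, which we call
\emph{blocks}. With probability at least $1-\eps$ all runs succeed, and
we assume this in what follows.

Identify $\Z_{k_j}$ with $[K_1]\times\dots\times[K_{j-1}]$ by a fixed
bijection. Let $U_j$ be the family of all full sets $u_{j,\kappa}(l)$.
Such a set determines both $\kappa=(a_1,\dots,a_{j-1})$ and~$l$. We call
$l$ its \emph{special} facet and all its other facets \emph{plain}. If
$l$ has gap $a_j$, we call $(a_1,\dots,a_j)$ the \emph{address} of
$u_{j,\kappa}(l)$.

Let $X$ be the family of all unions $p=p_1\cup\dots\cup p_h$ with
$p_j\in L_j\cup U_j$ that satisfy the following rule.
\begin{quote}
  $(*)$\quad If $p_j$ is full and has class $(a_1,\dots,a_{j-1})$, then
  for each $i<j$ either $p_i$ is full with address $(a_1,\dots,a_i)$, or
  $p_i$ is short with a gap different from~$a_i$.
\end{quote}
If the rule holds for the last full block of~$p$, then it holds for all
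full blocks. Let $X_j\subseteq X$ consist of the sets whose last full
block is~$j$, and $X_0$ of those without a full block. Let
$Y_j\subseteq X_j$ consist of the sets in which all of the first $j$
blocks are full, and put $Y=Y_0\cup\dots\cup Y_h$. Write
$\Pi=\prod_j\card{L_j}$.

\begin{lemma}\label{lem:structure}
  \leavevmode
  \begin{enumerate}
  \item[(a)] Let $p\in X$. Replacing a full block by a plain facet gives
    a member of~$X$. Replacing it by its special facet gives a member of
    $X$ if and only if it is the last full block.
  \item[(b)] We have $\card{X_j}=k_j\Pi$, and hence
    $\card X=\bar k\,\Pi$.
  \item[(c)] Replacing block $j$ by its special facet is a bijection
    $Y_j\to Y_{j-1}$. Hence $\card{Y_j}=\Pi$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Let $p_i$ be full, and let $a_i$ be the last entry of its address.
  Only the special facet has gap~$a_i$. Each later full block forbids
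  exactly this gap in block~$i$, and no other instance of the rule can
  become false.

  (b) This is clear for $j=0$. Otherwise fix the class
  $(a_1,\dots,a_{j-1})$ of~$p_j$, for which there are $k_j$ choices.
  There are $\card{L_i}$ choices for each $p_i$ with $i\ge j$. For
  $i<j$, the full sets with address $(a_1,\dots,a_i)$ correspond
  bijectively to the short sets with gap~$a_i$. So there are again
  $\card{L_i}$ choices.

  (c) The inverse replaces $p_j$ by $u_{j,\kappa}(p_j)$, where $\kappa$
  is the address of $p_{j-1}$, or is empty if $j=1$.
\end{proof}

Take $m$ copies of $X$ on disjoint ground sets, called \emph{factors}.
Let $P=X^m$ be the family of all unions of one set from each factor. If
$p\in P$ has $b(p)$ full blocks, then $\card p=b_0+b(p)$, where
$b_0=m\sum_j(K_j-1)$. Let $d\ge d_0:=b_0+mh+1$. For $-1\le b\le mh$
choose pairwise disjoint sets $W_b$ of new elements, of size
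$d-b_0-b\geq1$. Define a layer by
\[
  R=\{p\cup W_{b(p)}:p\in P\},\qquad T=\{p\cup W_{b(p)-1}:p\in P\}.
\]
Thus $R$ and $T$ are two copies of~$P$, and we denote their members by
the corresponding members of~$P$. The graph of the layer joins $p\in T$
to $p'\in R$ if and only if $p'$ is a facet of~$p$. Then $p'$ arises by
replacing one full block by a facet, and we call the arc plain or
special according to this facet.

\begin{lemma}\label{lem:coloring}
  The layer $(R,T)$ has a separating coloring with a number of colors
  that depends only on $\eps$ and~$d$.
\end{lemma}

\begin{proof}
  Give the element $(a,z)$ in block $j$ of factor $i$ the color
  $(i,j,a,z\bmod k_j)$, and give each element of each $W_b$ its own
  color. This is injective on the members of $R\cup T$. The color set
  shows which positions of each block are occupied, and it shows the
  classes of the full blocks.

  By Lemma~\ref{lem:structure}(a) there are three kinds of stray facets.
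  Those of the first kind contain none of the sets $W_b$ completely.
  Those of the second kind have a block with two missing positions.
  Those of the third kind have a short block whose gap is forbidden by
  the class of a later full block in the same factor. Each property can
  be read off from the color set, and no member of $R$ has any of them.
\end{proof}

\subsection{Bounds on the Morse Matchings}

\begin{lemma}\label{lem:no}
  If the formula is not satisfiable, then
  $\mu(R,T)\le(\frac12+2\eps)\card P$.
\end{lemma}

\begin{proof}
  Let $M$ be a matching in the layer with an acyclic flow digraph.
  Define $\partial\colon\F_2^P\to\F_2^P$ by sending $p$ to the sum of
  the sets reached from $p$ by plain arcs. By
  Lemma~\ref{lem:structure}(a), the terms of $\partial\partial p$ are
  all the sets obtained by replacing two different full blocks of $p$ by
  plain facets. Each occurs twice, so $\partial^2=0$ and
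  $\rank\partial\le\card P/2$. By Lemma~\ref{lem:rank}, $M$ has at most
  $\card P/2$ plain arcs.

  A special arc changes the last full block $j$ of some factor~$i$.
  Group the special arcs according to $i$, $j$, the class $\kappa$ of
  this block, and the contents of all other blocks of all factors. The
  rule~$(*)$ depends on block $j$ only through~$\kappa$. So each group
  has $\card{L_j}$ arcs, one for each pair $(u_{j,\kappa}(l),l)$. The
  sets $l$ whose arcs lie in $M$ form an acyclic set of $u_{j,\kappa}$,
  since a cycle among them would be a cycle in the flow digraph. Hence
  $M$ contains at most a $\delta_j$ fraction of each group.

  For given $i$ and $j$ there are
  $\card P\,\card{X_j}/\card X=\card P\,k_j/\bar k$ special arcs. The
  number of special arcs in $M$ is therefore at most
  \[
    m\card P\sum_{j=1}^h\frac{\delta_jk_j}{\bar k}
    =\frac{mh\eps^2}{\bar k}\,\card P\le2\eps\card P. \qedhere
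  \]
\end{proof}

\begin{lemma}\label{lem:yes}
  If the formula is satisfiable, then $\mu(R,T)\ge(1-3\eps)\card P$.
\end{lemma}

\begin{proof}
  Let $\tau_j\colon L_j\to\Z$ be as in Proposition~\ref{prop:block}(a).
  Extend it to $U_j$ by giving each full set the value of its special
  facet. Call a full set \emph{bad} if one of its plain facets does not
  have a strictly larger value. Each class in $U_j$ contains at most
  $\gamma\card{L_j}$ bad sets. The count in
  Lemma~\ref{lem:structure}(b) then shows that block $j$ is bad in at
  most a $\gamma$ fraction of the members of~$X$. So at most
  $mh\gamma\card P=\eps\card P$ members of $P$ have a bad block. For
  $p\in P$ let $\tau(p)$ be the sum of the values of all its blocks.

  Suppose that $p\in R$ has a factor in~$Y$. Let $i(p)$ be the first
  such factor, and let $j(p)$ be the index with this factor in
  $Y_{j(p)}$. If $j(p)<h$, obtain $p^+\in T$ by moving this factor to
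  $Y_{j(p)+1}$ as in Lemma~\ref{lem:structure}(c). The map
  $p\mapsto p^+$ is injective, since it does not change~$i(p)$. Let $M$
  consist of the special arcs $(p^+,p)$ for which $p^+$ has no bad
  block.

  The fraction of $p\in R$ without a factor in $Y$ is
  $(1-(h+1)/\bar k)^m\le\exp(-1/\eps)\le\eps$. The fraction with
  $j(p)=h$ is at most $1/(h+1)\le\eps$. Hence
  $\card M\ge(1-3\eps)\card P$.

  Consider an arc from $(p^+,p)$ to $(q^+,q)$ in the flow digraph
  of~$M$. If $(p^+,q)$ is plain, then $\tau(q)>\tau(p^+)=\tau(p)$. If it
  is special, then $\tau(q)=\tau(p)$. In that case it changes a factor
  other than $i(p)$, because each factor admits at most one special arc
  and $q\ne p$. So factor $i(p)$ of $q$ lies in $Y_{j(p)+1}$. Thus
  either $i(q)<i(p)$, or $i(q)=i(p)$ and $j(q)=j(p)+1$. In all cases the
  triple $(\tau,-i,j)$ increases lexicographically, so the flow digraph
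  is acyclic.
\end{proof}

\begin{theorem}\label{thm:hardness}
  Assume the Unique Games Conjecture. For every $\eps>0$ there is a
  $d_0$ such that the following holds for each $d\ge d_0$. Given a
  connected $d$-dimensional simplicial complex $\Delta$ with $n$ faces,
  it is \NP-hard, under randomized polynomial time reductions, to
  distinguish between the cases
  \[
    \crit(\Delta)\le\eps n\qquad\text{and}\qquad
    \crit(\Delta)\ge(\tfrac12-\eps)n .
  \]
\end{theorem}

\begin{proof}
  The layer $(R,T)$ has polynomial size, since $h$ and $m$ are
  constants. By Lemma~\ref{lem:coloring} we can apply
  Lemma~\ref{lem:replicate}, with $\eps/2$ in place of~$\eps$. The
  resulting complex has $2s\card P\le n\le(2+\eps)s\card P$ faces.

  If the formula is satisfiable, Lemma~\ref{lem:yes} gives
  $\mu(\Delta)\ge(1-3\eps)s\card P$, and hence
  $\crit(\Delta)\le4\eps n$. Otherwise Lemma~\ref{lem:no} gives
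  $\mu(\Delta)\le(\frac12+3\eps)s\card P$, and hence
  $\crit(\Delta)\ge(\frac12-3\eps)n$. The reduction errs with
  probability at most~$\eps$. Running it with $\eps/4$ in place of
  $\eps$ proves the theorem.
\end{proof}

In the two cases of the theorem we have $\mu(\Delta)\ge(1-\eps)n/2$ and
$\mu(\Delta)\le(\frac12+\eps)n/2$, respectively. Combining this with
Theorem~\ref{thm:algorithm} determines the threshold.

\begin{corollary}
  Maximum Morse matchings of simplicial complexes can be approximated in
  polynomial time with ratio~$1/2$. If the Unique Games Conjecture holds
  and $\NP\not\subseteq\BPP$, then no randomized polynomial time
  algorithm achieves a larger constant ratio.
\end{corollary}

Under the same hypotheses, the best ratio in dimension $d$ tends to
$1/2$ as $d\to\infty$. We do not know its exact value for any fixed
$d\ge2$. For $d=2$ it lies between $3/5$ and the bound $1-1/702$ of
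Bauer and Rathod.

\end{document}
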